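\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\tr{\mathrm{tr}\,}
\def\Tr{\mathrm{Tr}}
\def\phib{\bar\phi}
\def\psib{\bar\psi}
\def\Ub{\bar\Upsilon}
\def\vt{\vartheta}
\def\vtt{\tilde\vartheta}
\def\sgb{\bar\sigma}
\def\Ac{{\cal A}}
\def\Dc{{\cal D}}
\def\eh{\hat\epsilon}

\title{Generic Q-deformations of ${\cal N}=2$ U($N$) gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We derive the component form of the Q-deformed ${\cal N}{=}(1,1)$ U($N$) gauge theory for every $N$ and an arbitrary deformation tensor. The complete off-shell action, fermions included, and the unbroken ${\cal N}{=}(1,0)$ supersymmetry are obtained in closed form, in variables with ordinary gauge transformations. The whole deformation is carried by algebraic functions of one matrix scalar, which is generically an elliptic function of the Wess-Zumino scalar $\phib$. The tree-level spectrum on the Coulomb branch is Lorentz invariant, although the action in general is not.
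\end{abstract}

Gauge theories on non-anticommutative superspace arise on D-branes in Ramond-Ramond backgrounds \cite{Seiberg}. In Euclidean ${\cal N}=(1,1)$ superspace, the \emph{Q-deformation} \cite{ILZ} replaces the product of superfields by
\begin{equation}
X\star Y=Xe^PY,\qquad
P=-\overleftarrow Q{}^i_\alpha C^{\alpha\beta}_{ik}\overrightarrow Q{}^k_\beta,\qquad
C^{\alpha\beta}_{ik}=I\varepsilon^{\alpha\beta}\varepsilon_{ik}+\hat C^{\alpha\beta}_{ik}.
\end{equation}
The ten parameters consist of a singlet $I$ and a non-singlet part $\hat C$. The gauge theory is defined by an analytic potential $V^{++}$ through
\begin{equation}\label{S0}
\begin{gathered}
S\propto\int d^4x\,d^4\theta\,du\;\tr{\cal W}\star{\cal W},\qquad
{\cal W}=-\tfrac14(\bar D^+)^2V^{--},\\
D^{++}V^{--}-D^{--}V^{++}+[V^{++},V^{--}]_\star=0.
\end{gathered}
\end{equation}
In the Wess-Zumino (WZ) gauge, $V^{++}=(\theta^+)^2\phib+\dots$ contains the fields $\phib$, $A_m$, $\bar\Psi$, $\phi$, $\Psi$ and $D^{ij}$.

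The component action has been found for special tensors. The singlet case was solved for U(1) in \cite{FILSZ,AI}, and \cite{FILSZ} also treats U($N$); see \cite{review} for a review. For U(1) and the product tensor $\hat C^{\alpha\beta}_{ik}=c^{\alpha\beta}b_{ik}$, De Castro, Ivanov, Lechtenfeld and Quevedo \cite{DILQ} obtained the gauge transformations and the bosonic action. They are governed by $X\coth X$ and $\cosh^2X$, where $X=2\phib\sqrt{b^2c^2}$. Fermions were added in \cite{DQ}, where the action is displayed for $b^2=0$ and to first order in $b^2$, and the non-abelian extension is left open. A generic tensor was treated for U(1) at low orders in \cite{AIO}. Non-singlet U($N$) actions are known from ${\cal N}=1$ superfields when only an ${\cal N}=1$ subspace is deformed \cite{IN}.

Here we impose no restriction on $C$, on $N$, or on the fields retained. The main results are the Lagrangian \eqref{L}, with \eqref{F}--\eqref{E}, and the supersymmetry laws \eqref{susy}. Instead of solving the harmonic equations, we solve the constraints on the covariant derivatives in a deformed version of the radial gauge of \cite{HHLS}. Deformed constraints were studied on shell and perturbatively in \cite{SW}. Our main step is a matrix rescaling of $\theta$. It extends the rescaling of $\theta^-$ found for the singlet U(1) model in \cite{FILSZ}.

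\paragraph{Notation.}
We merge $(\alpha,i)$ into $a=0,\dots,3$, and $(\dot\alpha,i)$ into $\dot a$, using orthonormal bases for the metric $\varepsilon\varepsilon$. Then $C$ is an arbitrary complex symmetric $4\times4$ matrix. In the left-chiral basis,
\begin{equation}\label{star}
\theta^a\star Y=\theta^aY+C^{ab}\partial_bY,\qquad
Y\star\theta^a=(-1)^{|Y|}(\theta^aY-C^{ab}\partial_bY).
\end{equation}
Fields are complex $N\times N$ matrices, and no reality condition is used. The colour trace is tr, the $4\times4$ trace is Tr, and $Y|$ is the value at $\theta=\bar\theta=0$.

Let $J_r$ and $K_r$, $r=1,2,3$, be the matrices of left and right multiplication by the imaginary quaternion units. They are antisymmetric, the $J_r$ are self-dual, the $K_r$ are anti-self-dual, and $[J_r,K_s]=0$. With $\sigma_m=(1,J_r)$ and $\sgb_m=\sigma_m^T$,
\begin{equation}\label{quat}
\begin{gathered}
\sigma_m\sgb_n=\delta_{mn}+(J_r)_{mn}J_r,\qquad (J_r)_{mn}\sigma_n=-J_r\sigma_m,\\
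(\sigma_m)_{a\dot a}(\sigma_m)_{b\dot b}=\delta_{ab}\delta_{\dot a\dot b}+(K_r)_{ab}(K_r)_{\dot a\dot b}.
\end{gathered}
\end{equation}

A matrix scalar $w$ will enter through ordered functions. A function $f(w_L,w_R)$ acts on a matrix $Y$ by $w_LY=wY$ and $w_RY=Yw$. A function $f(w_L,w_M,w_R)$ acts on a product $YY'$ by inserting $w$ before, between and after the factors. For diagonal $w$, these functions multiply $Y_{ij}$ by $f(w_i,w_j)$ and $Y_{ij}Y'_{jl}$ by $f(w_i,w_j,w_l)$. We define
\begin{equation}\label{defs}
\begin{gathered}
e(w)=\sqrt{1+4Cw},\qquad Z(w_L,w_R)=\tfrac12(e_L+e_R),\\
\Omega=\det Z,\qquad \mu=w_L-w_R,
\end{gathered}
\end{equation}
where $e_{L}=e(w_{L})$, $e_R=e(w_R)$, and det is the $4\times4$ determinant. The derivations hold as identities of power series in $C$. The series in the final action converge for $4\|C\|\,\|w\|<1$.

\paragraph{Gauge transformations.}
Give $\theta$ and $\bar\theta$ degree one, and $C$ degree two. The star product respects this grading, and $V^{++}_{\rm WZ}$ has degree at least two. Hence $D^{++}h=h\star V^{++}_{\rm WZ}$, $\int du\,h=1$, has a unique solution, which is local in the fields at each order in $C$. Conjugation by $h$ gives harmonic-independent covariant derivatives $\nabla_a=D_a+\Ac_a$, $\bar\nabla_{\dot a}$ and $\nabla_m=\partial_m+\Ac_m$. They obey the usual constraints \cite{GSW,GIOS}
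\begin{equation}\label{con}
\{\nabla_a,\nabla_b\}=2\delta_{ab}\bar W,\quad
\{\bar\nabla_{\dot a},\bar\nabla_{\dot b}\}=2\delta_{\dot a\dot b}W,\quad
\{\nabla_a,\bar\nabla_{\dot b}\}=2(\sigma_m)_{a\dot b}\nabla_m,
\end{equation}
with star brackets throughout. The standard derivation applies because it uses only associativity and the Leibniz rule for $D$ and $\bar D$. The superfield $W$ is a constant multiple of $h\star{\cal W}\star h^{-1}$.

We have rescaled $\bar\theta$ to obtain the normalization \eqref{con}, and we fix the sign of the metric by requiring $\bar W|=\phib$ at $C=0$. The singlet tensor is then $C=-I$. The product tensor has eigenvalues $\pm\frac12\sqrt{b^2c^2}$, each occurring twice.

The Bianchi identities also keep their undeformed form. They give $\nabla_a\bar W=\bar\nabla_{\dot a}W=0$ and
\begin{gather}
[\nabla_a,\nabla_m]=(\sigma_m\Ub)_a,\qquad
\nabla_a\Ub_{\dot b}=-(\sigma_m)_{a\dot b}\nabla_m\bar W,\label{B1}\\
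\nabla_aW=-2\Upsilon_a,\qquad
\nabla_a\Upsilon_b=({\cal F}_rJ_r+{\sf D}_rK_r)_{ab}-\tfrac12\delta_{ab}[\bar W,W]_\star,\label{B2}\\
\nabla_a{\cal F}_r=-(J_r{\cal X})_a,\quad
\nabla_a{\sf D}_r=\big(K_r({\cal X}+[\bar W,\Upsilon]_\star)\big)_a,\quad
\nabla_a{\cal X}_a=-4{\cal E}.\label{B3}
\end{gather}
Here $\Ub=-\frac12\bar\nabla\bar W$, the second equation in \eqref{B2} defines ${\sf D}_r$, and
\begin{equation}\label{comp}
{\cal F}_r=\tfrac12(J_r)_{mn}[\nabla_m,\nabla_n],\quad
{\cal X}=\sigma_m\nabla_m\Ub,\quad
{\cal E}=\nabla_m\nabla_m\bar W-2\Ub_{\dot a}\star\Ub_{\dot a}.
\end{equation}
The first and third equations in \eqref{B3} follow by differentiating \eqref{comp} with the help of \eqref{B1}. The second follows from the first constraint applied to $\Upsilon_b$.

From now on we set $\bar\theta=0$, so that $D_a=\partial_a$. For any matrix field $w(x)$, put
\begin{equation}\label{gauge}
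\Ac_a(w)=R_{ab}\theta^b,\qquad R=\frac{2w}{1+e(w)}.
\end{equation}
Since $R+CR^2=w$, this solves the first constraint with $\bar W=w$. For invertible $C$, the formula is suggested by the covariant coordinates of noncommutative gauge theory \cite{MSSW}. We claim that, for every $C$, \emph{each solution of the first constraint is gauge equivalent to one of the form \eqref{gauge}, and the residual gauge transformations are independent of $\theta$.}

The proof is by induction on the degree, starting from $w=0$. Suppose that $\Ac_a=\Ac_a(w)+\alpha_a+\dots$, where $\alpha_a$ has degree $n$ and the dots have higher degree. In degree $n-1$ the constraint reads
\[
\partial_a\alpha_b+\partial_b\alpha_a=2\delta_{ab}\beta
\]
for some $\beta$. For each fixed $a$ this gives $\beta=\partial_a\alpha_a$, and hence $\partial_a\beta=0$. The Grassmann Poincar\'e lemma then yields $\alpha_a=\beta\theta_a+\partial_a\gamma$, with $\gamma$ of degree $n+1$ and $\gamma|=0$. The shift $w\to w+\beta$ and the gauge transformation $1-\gamma$ remove $\alpha_a$, changing otherwise only terms of higher degree. This proves existence.

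For uniqueness, factor out the $\theta$-independent part of a residual transformation. What remains has the form $1+\gamma+\dots$ with $\gamma|=0$, and maps $\Ac_a(w)$ to $\Ac_a(w+\beta+\dots)$. In lowest degree, $\partial_a\gamma=\beta\theta_a$. The symmetrized derivative of this equation gives $\beta=0$, so $\gamma=0$. This proves the claim.

In the gauge \eqref{gauge} we define the component fields
\begin{equation}\label{fields}
w=\bar W|,\quad a_m=\Ac_m|,\quad \psib=\Ub|,\quad
\varphi=W|,\quad\psi=\Upsilon|,\quad d_r={\sf D}_r|.
\end{equation}
They have the ordinary gauge transformations
\[
\delta a_m=\Dc_m\lambda\equiv\partial_m\lambda+[a_m,\lambda],\qquad \delta Y=[Y,\lambda]
\]
for $Y=w,\psib,\varphi,\psi,d_r$. At each order in $C$ they are local expressions in the WZ fields, and at $C=0$ they equal the WZ fields up to normalization. The relation is therefore an invertible local change of variables, that is, a Seiberg-Witten map. In particular, the fields \eqref{fields} are unconstrained.

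We now find $w(\phib)$ exactly. At $\bar\theta=0$ we have $V^{++}=(\theta^+)^2\phib$. Only one matrix enters, so we may replace $\phib$ by a number $t$. In the analytic frame,
\[
\nabla^+_\alpha=D^+_\alpha=\partial/\partial\theta^{-\alpha},\qquad
\nabla^-_\alpha=D^-_\alpha+\Ac^-_\alpha,\qquad D^-_\alpha=-\partial/\partial\theta^{+\alpha}.
\]
The relation $[\nabla^{++},\nabla^-_\alpha]=\nabla^+_\alpha$ and the first constraint give
\begin{equation}\label{Am}
\nabla^{++}\Ac^-_\alpha=D^-_\alpha V^{++}=-2t\,\theta^+_\alpha,\qquad
\Ac^-_\alpha=-2w\,\theta^-_\alpha+O(\theta^+).
\end{equation}
The unique solution is linear in $\theta$, because the star commutator with $(\theta^+)^2$ preserves linear functions.

In this frame we can thus write $\Ac_a={\sf R}_{ab}\theta^b$ and $\nabla_a={\sf E}_{ab}\partial_b$, with ${\sf E}=1+2{\sf R}C$. For invertible $C$, the first constraint says that ${\sf E}C^{-1}{\sf E}^T=C^{-1}+4w$. Hence $\det{\sf E}=\det e(w)$, and this power series identity extends to all $C$. Since $\nabla^+=D^+$, the matrix ${\sf E}$ is block triangular in the harmonic basis. Therefore
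\[
\nabla^-_\alpha={\sf N}_\alpha{}^\beta D^-_\beta+(\dots)D^+,\qquad \det{\sf N}=\det e(w).
\]
Differentiating \eqref{Am} with respect to $t$ gives $\nabla^{++}\dot\Ac^-_\alpha=\nabla^-_\alpha(\theta^+)^2$. Applying $\nabla^{-\alpha}$, we obtain
\[
D^{++}(\nabla^{-\alpha}\dot\Ac^-_\alpha)-4\dot w=-4\det{\sf N}.
\]
Harmonic integration removes the first term, so
\begin{equation}\label{ell}
\frac{dw}{dt}=\sqrt{\det(1+4Cw)},\qquad
\phib=\int_0^w\frac{dz}{\sqrt{\det(1+4Cz)}}.
\end{equation}
For generic $C$ the quartic has four distinct roots, and $w$ is an elliptic function of $\phib$. The singlet and product tensors give the degenerations $w=\phib/(1+4I\phib)$ and $w=\phib\tanh X/X$.

Equation \eqref{Am} also gives the gauge transformation of the WZ vector field. Expand
\[
V^{++}_{\rm WZ}=(\theta^+)^2\phib+\bar\theta^+v^++\dots,\qquad
\Lambda=\lambda+\bar\theta^+\Lambda^-+\dots .
\]
We take $\Lambda^-$ linear in $\theta$. Analyticity requires $\Lambda^-=\theta^{-\alpha}\xi_\alpha+O(\theta^+)$, with $\xi_\alpha^{\dot\alpha}\propto\partial_\alpha^{\dot\alpha}\lambda$. By \eqref{star},
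\[
\delta v^+=[v^+,\lambda]+(\theta^+)^2\theta^{-\alpha}[\phib,\xi_\alpha]+\nabla^{++}\Lambda^-,
\]
where $\nabla^{++}$ is the operator in \eqref{Am} at $t=\frac12(\phib_L+\phib_R)$. The second term completes the variation of the term $\partial\phib$ in $v^+$. The choice $\Lambda^-=-\Ac^{-\alpha}(t)\xi_\alpha/(2w(t))$ turns the third term into $(t/w(t))\,\theta^{+\alpha}\xi_\alpha$, which preserves the WZ form. With $A_m$ normalized as a connection,
\begin{equation}\label{WZ}
\begin{gathered}
\delta\phib=[\phib,\lambda],\qquad\delta\bar\Psi=[\bar\Psi,\lambda],\\
\delta A_m=\frac{t}{w(t)}\,\partial_m\lambda+[A_m,\lambda],\qquad t=\tfrac12(\phib_L+\phib_R).
\end{gathered}
\end{equation}
This contains both the factor $X\coth X$ of \cite{DILQ} and the U($N$) singlet term $2I\{\phib,\partial_m\lambda\}$ of \cite{FILSZ}.

\paragraph{Unbroken susy transformations.}
From $e=1+2CR$ and $R+CR^2=w$ we have
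\begin{equation}\label{RR}
1+C(R_L+R_R)=Z,\qquad R_L-R_R=\mu Z^{-1}.
\end{equation}
By \eqref{star}, the spinor derivative of any adjoint superfield in the gauge \eqref{gauge} is then
\begin{equation}\label{key}
\nabla_a=(Z\partial)_a+\mu(Z^{-1}\theta)_a
=\frac{\partial}{\partial\vt^a}+\mu\,\vt_a,\qquad \vt=Z^{-1}\theta.
\end{equation}
In the variable $\vt$, this is exactly the undeformed radial-gauge operator. The factors $Z^{-1}$ in a monomial in $\vt$ act on its whole matrix coefficient.

Supersymmetry acts by $\epsilon^a\partial_a$ and gives $\delta\Ac_a=(R\epsilon)_a$. The gauge \eqref{gauge} is restored by the parameter $\Lambda_\epsilon=\epsilon Re^{-1}\theta$, since $\nabla_a\Lambda_\epsilon=-(R\epsilon)_a$. For a covariant superfield, $\delta Y=\epsilon\partial Y-[\Lambda_\epsilon,Y]_\star$. Using \eqref{star} and $CRe^{-1}=\frac12(1-e^{-1})$, we find
\begin{equation}
\delta Y|=\tfrac12\,\epsilon\,(e_L^{-1}+e_R^{-1})\,\partial Y|=\eh^a\nabla_aY|,\qquad
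\eh=(e_Le_R)^{-1}\epsilon.
\end{equation}
The same calculation applies to $a_m$, because $\partial_m\Lambda_\epsilon|=0$. Write
\[
p_m=\Dc_mw,\qquad F_r={\cal F}_r|,\qquad\chi={\cal X}|,\qquad E={\cal E}|.
\]
The last three quantities are evaluated below. Equations \eqref{B1}--\eqref{B3} give the complete set of transformations:
\begin{equation}\label{susy}
\begin{aligned}
\delta w&=0,&
\delta\varphi&=-2\,\eh\,\psi,\\
\delta a_m&=\eh\,\sigma_m\psib,&
\delta\psi_b&=\eh^a(F_rJ_r+d_rK_r)_{ab}-\tfrac12\eh_b[w,\varphi],\\
\delta\psib&=-\sgb_m\eh\,p_m,\qquad&
\delta d_r&=\eh\,K_r(\chi+[w,\psi]).
\end{aligned}
\end{equation}
Since $w$ is inert, the commutator is the undeformed one with $\epsilon_1\epsilon_2$ replaced by $\epsilon_1(e_Le_R)^{-2}\epsilon_2$. The matrix $(e_Le_R)^{-2}$ is the divided difference of $w(1+4Cw)^{-1}$. Hence the algebra closes off shell on a gauge transformation with parameter
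\begin{equation}\label{closure}
\lambda=2\,\epsilon_1\,\frac{w}{1+4Cw}\,\epsilon_2.
\end{equation}
For U(1) and the product tensor, the laws for $X\coth X\,a_m$ and $\cosh^2\!X\,\psib$ take the form given in \cite{DILQ} for $A_m$ and $\bar\Psi$. The closure parameter quoted there is the lowest order of \eqref{closure} in $C$.

\paragraph{Full action.}
We first expand the superfields. Let $\vt^4$ denote the ordered product of the four $\vt^a$, and define the cubic monomials $\vtt_b$ by $\vt^a\vtt_b=\delta^a_b\vt^4$. The duality properties of $J_r$ and $K_r$ give
\begin{equation}\label{dual}
(\vt J_r\vt)\,\vt=-2J_r\vtt,\qquad(\vt K_r\vt)\,\vt=2K_r\vtt.
\end{equation}
For a constant odd $\eta^a$, put $\Delta=\eta^a\nabla_a$. The two terms of $\Delta$ in \eqref{key} commute, so $(e^\Delta Y)|$ equals $Y$ at $\vt=\eta$. By \eqref{B1},
\[
\Delta\Ub=-\sgb_n\eta\,\nabla_n\bar W,\qquad
\Delta\nabla_n\bar W=-\eta\sigma_n\mu\Ub.
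\]
Iterating these relations with \eqref{quat} and \eqref{dual} gives
\begin{equation}\label{Ub}
\Ub=\psib-\sgb_n\vt\,p_n+\tfrac12(\vt K_r\vt)K_r\mu\psib+\sgb_n\vtt\,\mu p_n+\vt^4\mu^2\psib.
\end{equation}

Next write $\Ac_m=a_m+B_m$. The second identity in \eqref{RR} implies $\Dc_m\Ac_a=\vt_ap_m$, so \eqref{B1} reads $\nabla_aB_m=(\sigma_m\Ub)_a+\vt_ap_m$. Contraction with $\vt^a$ gives $\vt^a\partial B_m/\partial\vt^a=\vt\sigma_m\Ub$. Therefore
\begin{equation}\label{Bm}
B_m=\vt\sigma_m\psib-\tfrac12(\vt J_r\vt)(J_r)_{mn}p_n+\vtt\sigma_m\mu\psib+\vt^4\mu p_m.
\end{equation}

Finally, \eqref{B2} and \eqref{B3} give
\begin{gather*}
\Delta W=-2\eta\Upsilon,\qquad\Delta^2W=2\eta({\cal F}_rJ_r+{\sf D}_rK_r)\eta,\\
\Delta^3W=12\tilde\eta(2{\cal X}+\mu\Upsilon),\qquad\Delta^4W=24\eta^4(4{\cal E}+\mu^2W),
\end{gather*}
and hence
\begin{equation}\label{W}
W=\varphi-2\vt\psi+\vt(F_rJ_r+d_rK_r)\vt+\vtt(4\chi+2\mu\psi)+\vt^4(4E+\mu^2\varphi).
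\end{equation}

The functional $\int d^4\theta\,\mathrm{tr}$ is cyclic for the star product, and one star may be dropped under it. It follows that \eqref{S0} is proportional to
\[
S=\tfrac18\int d^4x\,d^4\theta\,\tr W^2.
\]
This expression is independent of $\bar\theta$ because $\bar\nabla W=0$. Since $Z$ is symmetric in $w_L$ and $w_R$, it can be moved from one factor to the other under the trace. The change from $\theta$ to $\vt$ thus produces the single Jacobian $\Omega^{-1}$. Inserting \eqref{W} and using \eqref{dual}, we obtain $S=\int d^4x\,{\cal L}$ with
\begin{equation}\label{L}
\boxed{\begin{aligned}
{\cal L}=\mathrm{tr}\Big\{&F_r\Omega^{-1}F_r-d_r\Omega^{-1}d_r+\varphi\,\Omega^{-1}E\\
&+\psi_a\Omega^{-1}\big(2\chi_a+[w,\psi_a]\big)-\tfrac14[w,\varphi]\,\Omega^{-1}[w,\varphi]\Big\}.
\end{aligned}}
\end{equation}

It remains to evaluate $F_r$, $\chi$ and $E$. Put $f_{mn}=\partial_ma_n-\partial_na_m+[a_m,a_n]$. For products of two fields, define
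\begin{equation}
\begin{gathered}
G=Z(w_L,w_M)^{-1}\,C\,Z(w_M,w_R)^{-1},\qquad\det(1+zG)=\sum_k\tau_kz^k,\\
\mu_1=w_L-w_M,\quad\mu_2=w_M-w_R,\quad\kappa=\mu_1\mu_2,\quad\nu=\mu_1-\mu_2,
\end{gathered}
\end{equation}
and let $\tilde G$ be the adjugate of the symmetric matrix $G$. From \eqref{comp} and $\nabla_m\bar W=p_m-\mu B_m$,
\begin{equation}\label{pre}
\begin{aligned}
F_r&=\tfrac12(J_r)_{mn}f_{mn}+(J_r)_{mn}B_m\star B_n|,\\
\chi&=\sigma_m\Dc_m\psib+\sigma_m[B_m,\Ub]_\star|,\\
E&=\Dc_mp_m+\nu\,B_m\star B_m|-2\,\Ub_{\dot a}\star\Ub_{\dot a}|.
\end{aligned}
\end{equation}
The lowest component of a star product contracts all the $\theta$'s of one factor with those of the other by means of $C$. For the rescaled variables, $C$ is replaced by $G$. The only nonzero pairings of nonconstant monomials are therefore
\begin{equation}\label{pair}
\begin{aligned}
\vt^a\star\vt^b|&=G^{ab},\qquad&(\vt T\vt)\star(\vt T'\vt)|&=2\,\Tr(TGT'G),\\
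\vtt_a\star\vtt_b|&=-\tilde G_{ab},&\vt^4\star\vt^4|&=\tau_4,
\end{aligned}
\end{equation}
where $T$ and $T'$ are antisymmetric. Moving an odd coefficient past an odd monomial gives the usual sign.

The index sums are done with the identities
\begin{gather*}
\sgb_mY\sigma_m=\Tr\,Y-K_s\Tr(K_sY),\qquad
\sigma_m\sgb_nG\sigma_m=(2G-\tau_1)\sigma_n,\\
\Tr(J_rGJ_rG)=\Tr(K_rGK_rG)=-2\tau_2,\\
-\tfrac12\Tr(J_rGK_sG)J_rK_s=2G^2-2\tau_1G+\tau_2.
\end{gather*}
The first follows from \eqref{quat}. The second is checked on the basis $1,J_rK_s$ of symmetric matrices. The others are SO(4)-covariant polynomial identities, so it suffices to check them for diagonal $G$.

We insert \eqref{Ub} and \eqref{Bm} into \eqref{pre} and list the contributions in order of increasing degree in $\vt$:
\begin{align*}
(J_r)_{mn}B_m\star B_n|={}&-\Tr(J_rK_sG)\,\psib K_s\psib+\big[\tau_2\delta_{rs}+\Tr(J_rGJ_sG)\big]pJ_sp\\
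&+\kappa\,\Tr(J_rK_s\tilde G)\,\psib K_s\psib+\kappa\tau_4\,pJ_rp,\\
\sigma_mB_m\star\Ub|={}&(2G-\tau_1)\sigma_n\psib\,p_n+\mu_2(2G^2-2\tau_1G+\tau_2)\sigma_np_n\psib\\
&+\kappa(2\tilde G-\tau_3)\sigma_n\psib\,p_n+\kappa\mu_2\tau_4\,\sigma_np_n\psib,\\
B_m\star B_m|={}&-\tau_1\psib\psib-\tau_2\,pp+\kappa\tau_3\psib\psib+\kappa\tau_4\,pp,\\
\Ub_{\dot a}\star\Ub_{\dot a}|={}&\psib\psib+\tau_1pp-\kappa\tau_2\psib\psib-\kappa\tau_3\,pp+\kappa^2\tau_4\psib\psib.
\end{align*}
Here $pp=p_mp_m$, $\psib\psib=\psib_{\dot a}\psib_{\dot a}$ and $pJ_sp=(J_s)_{mn}p_mp_n$, and similarly for $\psib K_s\psib$. In the reversed product $\Ub\star B_m$, the two fields change places, $\mu_1$ and $\mu_2$ are exchanged, and the terms of odd degree change sign. Collecting terms, we arrive at
\begin{align}
F_r={}&\tfrac12(J_r)_{mn}f_{mn}-\Tr\big[J_rK_s(G-\kappa\tilde G)\big]\psib K_s\psib\nonumber\\
&+\big[(\tau_2+\kappa\tau_4)\delta_{rs}+\Tr(J_rGJ_sG)\big]pJ_sp,\label{F}\\
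\chi={}&\sigma_m\Dc_m\psib+(U+\mu_2V)\sigma_m\,p_m\psib+(U-\mu_1V)\sigma_m\,\psib\,p_m,\label{chi}\\
E={}&\Dc_mp_m-\big[2(\tau_1-\kappa\tau_3)+\nu(\tau_2-\kappa\tau_4)\big]pp\nonumber\\
&-\big[2(1-\kappa\tau_2+\kappa^2\tau_4)+\nu(\tau_1-\kappa\tau_3)\big]\psib\psib,\label{E}
\end{align}
where
\[
U=2(G+\kappa\tilde G)-\tau_1-\kappa\tau_3,\qquad
V=2G^2-2\tau_1G+\tau_2+\kappa\tau_4.
\]
Equations \eqref{L} and \eqref{F}--\eqref{E} give the complete off-shell action. It is invariant under \eqref{susy} by construction.

\paragraph{Limits and spectrum.}
For $N=1$ we have $\mu=0$, $G=C/(1+4Cw)$ and $\Omega=dw/d\phib$. The bosonic part of \eqref{E} is $\Box w-2\tau_1(\partial w)^2$. By \eqref{ell}, which was derived independently from the harmonic equations, this equals $\Omega\,\Box\phib$. Hence
\[
{\cal L}_{\rm bos}=\varphi\,\Box\phib+\Omega^{-1}(F_rF_r-d_rd_r).
\]
The factor $\Omega^{-1}$ is $\cosh^2X$ for the product tensor and $(1+4I\phib)^2$ for the singlet. After a rescaling of $\varphi$ and $d_r$, these are the bosonic actions of \cite{DILQ} and \cite{FILSZ}.

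For any $N$, the Lagrangian \eqref{L} is polynomial in the fields \eqref{fields} if and only if $C$ is nilpotent. If $C$ is nilpotent, all the series terminate. Otherwise the coefficient $\det(1+4Cw_i)^{-1/2}$ of the diagonal auxiliary fields is not a polynomial. For the product tensor with $b^2=0$, one has $\Omega=1$ and $G=C$, and the only deformation terms are
\[
-\Tr(J_rK_sC)\,\psib K_s\psib\ \ \text{in }F_r,\qquad
2C\sigma_m\{p_m,\psib\}\ \ \text{in }\chi.
\]
For $N=1$ they produce the three types of interaction found in \cite{DQ}.

We turn to the Coulomb branch, where $w$ and $\varphi$ are constant and diagonal and the $w_i$ are distinct. Near such a vacuum we can use the gauge in which $w$ is diagonal. In a diagonal entry of \eqref{E} we have $w_L=w_R=w_i$ and $w_M=w_j$, so $\kappa=-\mu_1^2$ and $\nu=2\mu_1$. The two square brackets become $2(\zeta-1)/\mu_1$ and $2\zeta$, where
\[
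\zeta=\det(1+\mu_1G)=\det\frac{e(w_i)}{Z(w_i,w_j)}=\frac{\Omega_{ii}}{\Omega_{ij}},\qquad
\Omega_{ij}=\Omega(w_i,w_j).
\]
Using $(p_m)_{ij}=(w_j-w_i)(a_m)_{ij}$ for $i\ne j$, we obtain the exact relation
\[
\Omega_{ii}^{-1}E_{ii}=\Box\phib_i+2\sum_{j\ne i}\Omega_{ij}^{-1}
\Big[(w_i-w_j)(a_m)_{ij}(a_m)_{ji}-\psib_{ij}\psib_{ji}\Big].
\]
The first term, multiplied by the vacuum value of $\varphi$, is a total derivative. The remaining terms of \eqref{L} contribute to the quadratic action only through the linear parts of $F_r$, $\chi$ and $E$, which are undeformed.

In each sector $(ij)$, the quadratic action is therefore the undeformed one multiplied by the constant $\Omega_{ij}^{-1}$. The tree-level spectrum is Lorentz invariant for every $C$, with masses
\begin{equation}
M_{ij}^2=\big(w(\phib_i)-w(\phib_j)\big)(\varphi_i-\varphi_j).
\end{equation}

Of the map back to the WZ fields we have summed only the component \eqref{ell}, and of the WZ gauge transformations only \eqref{WZ}. The other components are fixed by the recursive construction above, and they do not enter \eqref{susy} or \eqref{L}. The coupling to hypermultiplets and the quantum theory for a generic tensor are not treated here.

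\end{document}
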